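# A short proof of the Kaftal–Ng–Zhang theorem on the minimal ideal of a multiplier algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple, σ-unital, non-unital, non-elementary C\*-algebra. Kaftal, Ng and Zhang proved that Lin's ideal is the intersection of all ideals of $M(A)$ that properly contain $A$, and that its quotient by $A$ is either zero or purely infinite and simple. We derive both statements from one elementary factorization, without bidiagonal decompositions or comparison theorems for infinite series. The same method gives short proofs of their results on traces and on Villadsen algebras.

## 1. The theorem, and what is new

Throughout, $A$ is a simple, σ-unital, non-unital, non-elementary C\*-algebra. We write $M=M(A)$, $\pi:M\to M/A$ for the quotient map, and $P=A_+\setminus\{0\}$. Cuntz subequivalence is denoted by $\precsim$. Ideals are closed and two-sided unless called algebraic.

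Fix an approximate unit $(e_n)$ of nonzero positive contractions with $e_{n+1}e_n=e_n$. Define

$$
\begin{aligned}
K&=\{X\in M_+:\ \forall a\in P\ \ \exists N\ \ \forall m>n\ge N,\quad (e_m-e_n)X(e_m-e_n)\precsim a\},\\
L&=\{x\in M:\ x^*x\in K\},\\
J&=\bigcap\{H:\ H\text{ is an ideal of }M\text{ and }A\subsetneq H\}.
\end{aligned}
$$

The norm closure $\overline L$ is Lin's ideal, denoted $I_{\min}$ in [KNZ].

A sequence $(s_k)$ in $P$ is *order dense* if every $a\in P$ satisfies $s_k\precsim a$ for some $k$. It is *thin* if its terms are pairwise orthogonal and, for every $a\in P$, we have $s_n+\dots+s_m\precsim a$ for all large $n$ and all $m\ge n$.

**Theorem A** ([KNZ, 3.14, 4.3, 4.4, 4.7, 4.8]).

1. *$J=\overline L=A+L$ and $J_+=\overline K$. In particular, $\overline L$ is a two-sided ideal and does not depend on $(e_n)$.*
2. *$J\ne A$ if and only if $A$ has an order dense sequence, if and only if $A$ has a thin sequence.*
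3. *If $J\neq A$, then $J/A$ is purely infinite and simple.*

**Previous work.** Lin [L1] introduced $\overline L$. He showed that $\overline L\subseteq J$, and that $\overline L\ne A$ when $A$ is separable. In [L2] he showed that $M/A$ is purely infinite whenever it is simple. Lin and Zhang [LZ] and Perera [P] described the minimal ideal for certain algebras with many projections.

Kaftal, Ng and Zhang observed that $L$ itself need not be two-sided, and proved Theorem A. Theirs is the only proof of the full theorem that I know. Later papers such as [KNZ2, VY] refer to it. It uses:

- a theory of weakly invariant cones;
- a bidiagonal decomposition of multipliers compatible with $K$ [KNZ, 4.1];
- two comparison results for strictly convergent series [KNZ, 4.5, 4.6], the first taken from [KNZ1].

Two-sidedness, the equality $\overline L=A+L$, minimality and pure infiniteness are then proved by four separate arguments.

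**What is new.** The proof below uses none of these three tools and replaces the four arguments by one. It rests on two observations.

- Having "rank at most $a$" makes sense for multipliers, and is preserved by multiplication on both sides. This produces ideals at no cost, and shows directly that elements of $J$ have arbitrarily small rank modulo $A$, up to small errors (Lemma 3).
- For such an $x$, the slices $x(e_m-e_n)x^*$ need not be made orthogonal. It is enough to move them into orthogonal hereditary subalgebras. For any positive contraction $y$ with $\|\pi(y)\|=1$, this gives $v\in L$ with $v^*v\equiv xx^*$ and $yv\equiv v$ modulo $A$ (Proposition 4).

Slicing along an approximate unit, and summing small orthogonal pieces strictly, are familiar devices from [L1, L2, LZ, KNZ].

Sections 2 and 3 contain the whole proof of Theorem A. Sections 4 and 5 deduce the other statements announced in the abstract of [KNZ], one of them in a stronger form.

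## 2. Cuntz comparison and rank

Write $|x|^2=x^*x$. Recall that $\|\pi(x)\|=\lim_n\|x(1-e_n)\|$, and that the norm is lower semicontinuous in the strict topology. Also $e_ie_j=e_i$ for $i<j$, so $e_i(e_m-e_n)=0$ for $i<n<m$.

We use the following textbook facts about positive elements (see [KR, §2]).

**(C1)** We have $x^*x\sim xx^*$. Every positive element of the hereditary subalgebra generated by $b$ is $\precsim b$. We have $a+b\precsim a\oplus b$, with equivalence if $ab=0$. The set $\{a:a\precsim b\}$ is norm closed.

**(C2)** If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$.

**(C3)** If $a\precsim b$ in $A$ and $\varepsilon>0$, then $(a-\varepsilon)_+=u^*u$ for some $u\in\overline{bA}$.

That $A$ is simple and non-elementary enters Theorem A only through the next well-known fact.

**(C4)** For $t,s,a\in P$ there is a positive $b\in\overline{tAt}$ of norm one with $b\precsim s$ and $b\oplus b\precsim a$.

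*Proof.* For $c\in P$, simplicity gives a nonzero $z\in cAt$. Then $z^*z\in\overline{tAt}$ and $z^*z\sim zz^*\precsim c$. By iteration, $\overline{tAt}$ contains a nonzero positive element subequivalent to each of finitely many given elements of $P$. Since $A$ is non-elementary, $\overline{aAa}$ is not one-dimensional, so it contains orthogonal $c_1,c_2\in P$. Apply the preceding remark to $s,c_1,c_2$, and normalize. ∎

For $a\in P$, define the set of multipliers of *rank at most $a$* by

$$R(a)=\{x\in M:\ |xc|^2\precsim a\ \text{ for all }c\in A\}.$$

It has the following properties.

**(R1)** $R(a)$ is strictly closed, and $M\,R(a)\,M\subseteq R(a)$.

**(R2)** If $a_1\oplus\dots\oplus a_n\precsim a$, then $R(a_1)+\dots+R(a_n)\subseteq R(a)$.

**(R3)** An element $x\in A$ lies in $R(a)$ if and only if $x^*x\precsim a$.

These follow from (C1) together with, respectively, $|uxwc|^2\le\|u\|^2|x(wc)|^2$, $|\sum_1^n x_i|^2\le n\sum_1^n|x_i|^2$, and $xe_n\to x$.

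By (R3), $x\in L$ means that for every $a\in P$ we have $x(e_m-e_n)\in R(a)$ for all large $n$ and all $m>n$. So $L$ is an algebraic left ideal, by (R1), (R2) and (C4). Moreover,

$$x\in L\iff \text{for every }a\in P\text{ there is }N\text{ with }x(1-e_N)\in R(a).\tag{1}$$

For "⇒", let $m\to\infty$. For "⇐", use $(1-e_N)(e_m-e_n)=e_m-e_n$ for $m>n>N$. In particular $Ae_n\subseteq L$ for all $n$, so $A\subseteq\overline L$.

## 3. Proof of Theorem A

We first find small orthogonal blocks, going to infinity, on which a given multiplier acts almost as the identity.

**Lemma 1.** *Let $y\in M$ satisfy $0\le y\le1$ and $\|\pi(y)\|=1$, and let $s_1,s_2,\ldots\in P$. There are pairwise orthogonal $b_k\in P$ of norm one such that:*

- *(a) $e_kb_k=0$, and $e_mb_k=b_k$ for large $m$;*
- *(b) $\|(1-y)u\|\le2^{-k}\|u\|$ for all $u\in\overline{b_kA}$;*
- *(c) $b_{k+1}\oplus b_{k+1}\precsim b_k\precsim s_k$.*

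*Proof.* Put $\delta_k=4^{-k}/2$. We have $\|(1-e_i)y(1-e_i)\|=1$ for every $i$. So we can choose integers $k<i_k<j_k<i_{k+1}$ such that $g_k=e_{j_k}-e_{i_k}$ satisfies $\|g_kyg_k\|>1-\delta_k$. The elements

$$t_k=(g_kyg_k-1+\delta_k)_+\in\overline{g_kAg_k}$$

are nonzero and pairwise orthogonal, and they satisfy (a).

For any positive contraction $g$,

$$(1-y)^2\le2|(1-y)(1-g)|^2+2|(1-y)g|^2\le2(1-g^2)+2g(1-y)g=2(1-gyg).$$

Functional calculus gives $t_k(1-g_kyg_k)t_k\le\delta_kt_k^2$. Hence $t_k(1-y)^2t_k\le4^{-k}t_k^2$, so the $t_k$ satisfy (b).

Properties (a) and (b) pass to positive elements of $\overline{t_kAt_k}$. Use (C4) to choose $b_k\in\overline{t_kAt_k}$ of norm one, recursively, so that (c) holds. ∎

**Lemma 2.** *Let $(b_k)$ be as in Lemma 1, and let $u_k\in\overline{b_kA}$.*

- *(i) If $\sum u_k^*u_k$ converges strictly, then so does $u=\sum u_k$, and $u^*u=\sum u_k^*u_k$.*
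- *(ii) If $\sum u_k$ converges strictly, then $\sum_{j>k}u_j\in R(b_k)$ for every $k$.*
- *(iii) Every infinite subseries of $\sum b_k$ converges strictly to an element outside $A$.*

*Proof.* (i) Put $w=\sum_{k=n}^mu_k$. Orthogonality gives $w^*w=\sum_{k=n}^mu_k^*u_k$. So these sums are uniformly bounded, and $wc\to0$ as $n\to\infty$ for each $c\in A$. By (a), also $cw=c(1-e_n)w\to0$. This proves convergence, and the formula for $u^*u$ follows by taking limits.

(ii) We have $u_j\in R(b_j)$, and (c) gives $b_{k+1}\oplus\dots\oplus b_m\precsim b_k$. Apply (R2) and (R1).

(iii) A finite sum of distinct $b_k$ with $k\ge n$ is a positive contraction annihilated by $e_n$. This gives strict convergence. For every index $k$ in the subseries, its sum $z$ satisfies $\|z(1-e_k)b_k\|=\|b_k^2\|=1$. Hence $\|\pi(z)\|=1$. ∎

Let

$$E=\bigcap_{a\in P}\overline{A+R(a)}.$$

Let $S$ be the set of all $x\in M$ that satisfy the following relaxed form of Lin's condition:

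$$\forall a\in P\ \ \forall\varepsilon>0\ \ \exists N\ \ \forall m>n>N,\qquad \big(x(e_m-e_n)x^*-\varepsilon\big)_+\precsim a.\tag{$*$}$$

**Lemma 3.** *Both $A+L$ and $J$ are contained in $E$, and $E\subseteq S$. If $S\not\subseteq A$, then $A$ has an order dense sequence.*

*Proof.* Writing $x=xe_N+x(1-e_N)$ and using (1) gives $A+L\subseteq E$.

Fix $a\in P$, and apply Lemma 1 with $y=1$ and all $s_k=a$. By (R1), (R2) and (c), the set

$$H=\bigcap_k\big(A+R(b_k)\big)$$

is an algebraic two-sided ideal containing $A$. By Lemma 2(ii) and (iii), it contains $\sum b_k\notin A$. Hence $J\subseteq\overline H\subseteq\overline{A+R(a)}$. This proves $J\subseteq E$.

Let $x\in E$, $a\in P$ and $\varepsilon>0$. Take $\delta>0$ with $\delta(2\|x\|+\delta)<\varepsilon$. There are $w\in R(a)$ and $N$ with $\|(x-w)(1-e_N)\|<\delta$. For $m>n>N$, the contraction $h=(e_m-e_n)^{1/2}$ satisfies $(1-e_N)h=h$, so $\|xh-wh\|<\delta$. Thus $xh^2x^*$ is at distance less than $\varepsilon$ from $wh^2w^*$, and $wh^2w^*\sim|wh|^2\precsim a$. Now (C2) gives $(*)$.

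Finally, let $x\in S\setminus A$ and $0<\varepsilon<\|\pi(x)\|^2$. For every $n$ we have $\|x(1-e_n)x^*\|>\varepsilon$. So $s_n=(x(e_m-e_n)x^*-\varepsilon)_+$ is nonzero for a suitable $m=m(n)>n$. By $(*)$, the sequence $(s_n)$ is order dense. ∎

**Proposition 4 (factorization).** *Let $x\in S$, and let $y\in M$ satisfy $0\le y\le1$ and $\|\pi(y)\|=1$. There is $v\in L$ with*

$$\pi(v^*v)=\pi(xx^*)\qquad\text{and}\qquad\pi(yv)=\pi(v).$$

*In particular, $xx^*\in v^*yv+A$.*

*Proof.* If $x\in A$, take $v=0$. Otherwise Lemma 3 gives an order dense sequence $(s_k)$. Apply Lemma 1 to $y$ and $(s_k)$.

By $(*)$, we can choose $n_1<n_2<\cdots$ so that $c_k=x(e_{n_{k+1}}-e_{n_k})x^*$ satisfies $(c_k-2^{-k-1})_+\precsim b_k$. By (C3), there are $u_k\in\overline{b_kA}$ with

$$u_k^*u_k=(c_k-2^{-k})_+.$$

The series $\sum c_k$ converges strictly to $x(1-e_{n_1})x^*$, and $\sum(c_k-u_k^*u_k)$ converges in norm in $A$. By Lemma 2(i), $u=\sum u_k$ exists and $\pi(u^*u)=\pi(xx^*)$. By (b), $\|(1-y)u_k\|\le2^{-k}\|x\|$, so $(1-y)u\in A$.

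It remains to move $u$ into $L$. Choose $m_k$ with $\|u_k-u_ke_{m_k}\|\le2^{-k}$. Then $v=\sum u_ke_{m_k}$ converges strictly and $\pi(v)=\pi(u)$. Given $a\in P$, choose $k$ with $s_k\precsim a$, and choose $N>m_1,\dots,m_k$. By Lemma 2(ii) and (R1),

$$v(1-e_N)=\Big(\sum_{j>k}u_je_{m_j}\Big)(1-e_N)\in R(b_k)\subseteq R(a).$$

So $v\in L$ by (1). ∎

**Proof of Theorem A.**

*Part 1.* Let $x\in S$, and let $H\supsetneq A$ be an ideal. Choose a positive contraction $y\in H$ with $\|\pi(y)\|=1$. Proposition 4 gives $xx^*\in H$, so $x\in H$. Thus $S\subseteq J$. Together with Lemma 3, this gives

$$A+L\subseteq J=E=S.\tag{2}$$

For $X\in J_+$, Proposition 4 with $x=X^{1/2}$ and $y=1$ gives $X\in v^*v+A\subseteq L+A$. Since $J_+$ spans $J$, we get $J=A+L$. Since $J$ is closed and $A\subseteq\overline L$, also $J=\overline L$. Finally $K=\{x^*x:x\in L\}$, so $\overline K=J_+$.

*Part 2.* If $J\ne A$, Lemma 3 gives an order dense sequence. Conversely, apply Lemma 1 to $y=1$ and an order dense sequence. By (c), the resulting sequence $(b_k)$ is thin. By Lemma 2(ii) and (iii), the sums $\sum b_{2k}$ and $\sum b_{2k-1}$ lie in $E\setminus A=J\setminus A$. Every thin sequence is clearly order dense.

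*Part 3.* The two sums just constructed are orthogonal, so $\dim J/A>1$. Let $p,q\in(J/A)_+$ with $\|q\|=1$. Lift $p^{1/2}$ to $x\in J$, and lift $q$ to a positive contraction $y$. Proposition 4 gives $p=\pi(v)^*q\,\pi(v)$ with $\pi(v)\in J/A$. So any two nonzero positive elements of $J/A$ are Cuntz equivalent. For a C\*-algebra of dimension greater than one, this is the standard characterization of being purely infinite and simple [R, §4.1]. ∎

Part 2 gives the criteria for $J\ne A$ in [KNZ, 3.15]. If $A$ is separable, let $c$ run through a countable dense set of positive elements of norm one. The elements $(c-\frac12)_+$ are then order dense, by (C2). If $A$ has property (SP) and its projections are order separable, the defining sequence of projections is order dense. Continuous scale means exactly that $1\in L$, and then $J=M$.

## 4. Traces

Let $T$ be the set of densely defined lower semicontinuous traces on $A$, normalized at a fixed nonzero positive element of the Pedersen ideal $\operatorname{Ped}(A)$. Assume $T\ne\emptyset$. We use the following standard background, recalled in [KNZ, §2.2].

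The set $T$ is compact in the topology of pointwise convergence on $\operatorname{Ped}(A)$. Each $\tau\in T$ extends to a normal trace on $A^{**}\supseteq M$. For $X\in M_+$, the function $\hat X(\tau)=\tau(X)$ is the increasing limit of the continuous functions $\tau\mapsto\tau(X^{1/2}e_nX^{1/2})$.

Let $d_\tau(X)$ be the trace of the range projection of $X$. It is monotone for $\precsim$, additive for $\oplus$, lower semicontinuous in $\tau$, and strictly positive for $X\neq0$. It satisfies

$$\varepsilon\, d_\tau((X-\varepsilon)_+)\le\tau(X)\le\|X\|\,d_\tau(X).$$

Write $X<_TY$ if $d_\tau(X)<d_\tau(Y)$ for all $\tau\in T$ with $d_\tau(Y)<\infty$. The algebra $A$ has *strict comparison* if $a<_Tb$ implies $a\precsim b$ for $a,b\in A_+$.

Let $K_c$ be the cone of all $X\in M_+$ with $\hat X$ finite and continuous. If two nonnegative lower semicontinuous functions have a finite continuous sum, then both are continuous. So $K_c$ is hereditary. It is also invariant under $x^*x\leftrightarrow xx^*$. Its span is therefore an algebraic two-sided ideal with positive part $K_c$. The closure of this span is denoted $I_{\rm cont}$.

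**Theorem B.**

1. *$A\subsetneq I_{\rm cont}$, and hence $J\subseteq I_{\rm cont}$.*
2. *If $A$ has strict comparison, then $J=I_{\rm cont}$. In particular, $J\neq A$.*
3. *If $A$ has strict comparison, $X\in J_+$, $Y\in M_+\setminus A$ and $X<_TY$, then $X\precsim Y$.*

These are [KNZ, 5.4–5.6, 6.4], except that part 3 is stated there only for $Y\in J$.

*Proof.* 1. We have $\operatorname{Ped}(A)_+\subseteq K_c$, so $A\subseteq I_{\rm cont}$. Apply Lemma 1 with $y=1$ and all $s_k=e_1$. By (a), $b_k\in\operatorname{Ped}(A)$. By (c),

$$\tau(b_k)\le2^{1-k}d_\tau(e_1)\le2^{1-k}\tau(e_2).$$

So $\sum\hat b_k$ converges uniformly, and $\sum b_k\in K_c\setminus A$.

2\. Let $X\in K_c$, $x=X^{1/2}$, $a\in P$ and $\varepsilon>0$. By Dini's theorem, $\tau(xe_nx)\to\tau(X)$ uniformly on $T$. So for large $n$, all $m>n$ and all $\tau$,

$$d_\tau\big((x(e_m-e_n)x-\varepsilon)_+\big)\le\varepsilon^{-1}\tau\big(x(e_m-e_n)x\big)<\min_{\sigma\in T}d_\sigma(a).$$

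Strict comparison gives $(*)$, so $x\in J$ by (2).

3\. Fix $\varepsilon>0$. Let $F=f(X)$, where $f$ is continuous, $0\le f\le1$, $f=0$ near $0$, and $f=1$ on $[\varepsilon,\infty)$. By part 1, $F$ lies in the Pedersen ideal of $I_{\rm cont}$. That ideal is contained in every dense algebraic ideal of $I_{\rm cont}$, so $F\in K_c$. As $\tau(F)$ is finite and at most $d_\tau(X)$, we have

$$\tau(F)<d_\tau(Y)=\sup_n\ \sup_{\delta>0}\ d_\tau\big((e_nYe_n-\delta)_+\big)\qquad(\tau\in T).$$

Both suprema are increasing suprema of lower semicontinuous functions. Compactness therefore gives first $n$, and then $0<\delta<\|\pi(Y)\|$, such that $b=(e_nYe_n-\delta)_+$ satisfies $\tau(F)<d_\tau(b)$ for all $\tau$.

Choose $m$ with $\|e_nY(1-e_m)\|<\delta$, and put $Z=((1-e_m)Y(1-e_m)-\delta)_+$. Then $Z\notin A$. For the row $r=(e_n,\ 1-e_m)$, the matrix $r^*Yr$ is at distance less than $\delta$ from its diagonal. So $b\oplus Z\precsim Y$ by (C2).

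Apply Proposition 4 to $F^{1/2}$ and a positive contraction lifting $\pi(Z)/\|\pi(Z)\|$. After rescaling $v$, we get $F=v^*Zv+c$ with $c=c^*\in A$. With $h=(X-\varepsilon)_+^{1/2}$,

$$(X-\varepsilon)_+=hFh\le h|c|h+hv^*Zvh.$$

Here $h|c|h\in A_+$ and $d_\tau(h|c|h)\le d_\tau(h^2)\le\tau(F)<d_\tau(b)$ for all $\tau$. Strict comparison gives $h|c|h\precsim b$. Hence $(X-\varepsilon)_+\precsim b\oplus Z\precsim Y$. Let $\varepsilon\to0$. ∎

## 5. The Villadsen examples

Villadsen's algebras [V], in the form used in [KNZ, §7], are inductive limits $B=\varinjlim p_i(C(X_i)\otimes\mathcal K)p_i$, where

$$X_i=\mathbb D^{n_0}\times\mathbb CP^{n_1}\times\dots\times\mathbb CP^{n_i},\qquad n_j\ge j\cdot j!.$$

Let $\gamma_j$ be the tautological line bundle of the factor $\mathbb CP^{n_j}$. Suppressing pullbacks, the connecting map sends a bundle $\eta$ over $X_{j-1}$ to $\eta\oplus(j\operatorname{rank}\eta)\gamma_j$. The projection $p_0$ is a trivial line bundle, and $p_i$ is its image, of rank $(i+1)!$. The algebra $B$ is simple and unital, with a unique tracial state $\tau$.

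Take $A=B\otimes\mathcal K$ and $e_n=1\otimes\sum_{k\le n}e_{kk}$. Then $K_c=\{X\in M_+:\tau(X)<\infty\}$.

**Corollary C** ([KNZ, 7.8, 7.10]). *For this $A$ we have $J\ne I_{\rm cont}$. If $\sup_i\dim X_i/\operatorname{rank}p_i<\infty$, then $I_{\rm cont}$ is the largest proper ideal of $M$.*

*Proof.* We use Villadsen's Euler class obstruction, as in [KNZ]. Let $r\in A$ be the projection given by $\gamma_1$ over $X_1$. Its image over $X_i$ is $\gamma_1\oplus\bigoplus_{j=2}^i(j\cdot j!/2)\gamma_j$. This bundle has nonzero Euler class, by the Künneth formula and because $e(\gamma_j)^l\neq0$ for $l\le n_j$. So it has no trivial line subbundle.

Let $q_k\in B$ be given by a trivial line subbundle of $p_k$. Its image at every later stage contains a trivial line bundle, so $q_k\not\precsim r$. The projection $Q=\sum q_k\otimes e_{kk}$ has trace $\sum1/(k+1)!<\infty$, so $Q\in I_{\rm cont}$. But $Q$ violates $(*)$ for $a=r$ and $\varepsilon=\frac12$. Thus $Q\notin J$.

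Now assume the dimension bound. Then $B$ has finite radius of comparison ([T, Corollary 5.2]; see [AA, Lemma 5.1] for inductive limits). In particular, there is a constant $C$ such that $1_B\precsim b$ for every positive matrix $b$ over $B$ with $d_\tau(b)>C$.

The ideal $I_{\rm cont}$ is proper because $\tau(1_M)=\infty$. Let $H$ be an ideal not contained in it. Then $H\supseteq A$, since $A$ is simple and essential in $M$. Choose a positive contraction $y\in H$ of norm one modulo $I_{\rm cont}$. For all $i$ and $0<\delta<1$, the element $((1-e_i)y(1-e_i)-1+\delta)_+$ lies outside $I_{\rm cont}$, so it has infinite trace.

The trace is strictly lower semicontinuous, and functional calculus is strictly continuous on bounded sets. So in the proof of Lemma 1 we may take $j_k$ so large that $\tau(t_k)>C$. Then $d_\tau(t_k)>C$, and (C3) gives $u_k\in\overline{t_kA}$ with $u_k^*u_k=1\otimes e_{kk}$.

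The proof of Lemma 2(i) uses only orthogonality and (a), so it applies to $(t_k)$. Hence $u=\sum u_k$ is an isometry. Property (b) for $(t_k)$ gives $(1-y)u\in A$. Therefore $1=u^*yu+u^*(1-y)u\in H$. ∎
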